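# Derived fixed loci compute equivariant algebraic K-theory and twisted topological Hochschild homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the localization theorem for the equivariant algebraic K-theory of perfect complexes, for finite and for diagonalizable groups, with no regularity or noetherian hypothesis. The classical statement is false for singular schemes. It becomes true when the fixed locus is derived. This extends Thomason's concentration theorem and Vistoli's decomposition to the K-theory of arbitrary singularities.

The same derived fixed loci determine the twisted topological Hochschild homology of every Tambara functor in the range studied by Bohmann, Gerhardt, Krulewski, Petersen and Yang. We construct and compute the equivariant de Rham–Witt complex that they propose. We also prove an equivariant form of Hesselholt's Hochschild–Kostant–Rosenberg theorem, and show that twisted topological cyclic homology computes relative equivariant K-theory.

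## 1. Introduction

Bohmann, Gerhardt, Krulewski, Petersen and Yang [BGKPY] show that the homotopy groups of twisted THH form an *equivariant Witt complex*. They leave the construction of an equivariant de Rham–Witt complex to later work. The purpose of this structure is to compute twisted THH and then, through trace maps [AGHKK, CGK], equivariant algebraic K-theory [M]. Away from the order of the group, we reduce both computations to nonequivariant ones.

Both reductions use the *derived fixed locus* $X^{hC}$ of an action of $C$ on $X$. Its points in a derived ring $B$ are the equivariant maps $\operatorname{Spec}B\to X$, where $C$ acts trivially on $B$. Its underlying scheme is the usual fixed locus. For $X=\operatorname{Spec}A$ we write $X^{hC}=\operatorname{Spec}L_CA$.

### 1.1. Equivariant K-theory

We consider two kinds of pairs $C\subset G$.

- **(F)** $G$ is a finite group and $C$ is a normal cyclic subgroup of order $n$.
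- **(D)** $G$ is the diagonalizable group scheme with finitely generated character group $\Lambda$, and $C$ is the subgroup with character group $\Lambda/\Lambda_0$.

A *lattice* is a representation of $G$ on a finitely generated free abelian group. Let $\operatorname{Rep}(G)$ be the Grothendieck ring of lattices with respect to short exact sequences, and put $\lambda_{-1}(M)=\sum_i(-1)^i[\wedge^iM]$.

In case (F) there is one *basic lattice*, the kernel of $\mathbb Z[G]\to\mathbb Z[G/C]$. In case (D) the basic lattices are the characters $\chi\notin\Lambda_0$. Let $S\subset\operatorname{Rep}(G)$ be the multiplicative set generated by the $\lambda_{-1}(M)$ with $M$ basic. In case (D) the generators are the elements $1-\chi$. In case (F) the generator $\epsilon$ has character
$$
\epsilon(h)=\begin{cases}n^{[G:\langle h\rangle]}&\text{if }C\subset\langle h\rangle,\\0&\text{otherwise,}\end{cases}\tag{1.1}
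$$
as we check in §4.

Let $X$ be a separated scheme or derived scheme with $G$-action, covered by finitely many $G$-stable affine opens. This includes all affine schemes, all quasi-projective schemes in case (F), and all linearized quasi-projective schemes in case (D).

Let $K^G(X)$ be the nonconnective K-theory of perfect complexes on $[X/G]$. In case (F) we use this definition only when $|G|$ is invertible on $X$. Otherwise we require $X=\operatorname{Spec}A$ and put $K^G(X)=K(A\rtimes G)$. When $|G|$ is invertible in $A$ the two definitions agree, and the connective cover is the fixed-point spectrum of Merling's K-theory [M].

**Theorem A (localization).** *In both cases, restriction is an isomorphism*
$$S^{-1}K_j^G(X)\xrightarrow{\ \cong\ }S^{-1}K_j^G(X^{hC})\qquad\text{for all }j\in\mathbb Z.$$

For $C$ cyclic of order $n$, let $\mathbb Z[\zeta_C]\cong\mathbb Z[\zeta_n]$ be the quotient of $\mathbb Z[C]$ by the $n$th cyclotomic polynomial evaluated at a generator.

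**Theorem B (decomposition).** *Let $G$ be finite, with $|G|$ invertible on $X$. There is a natural isomorphism*
$$K_*^G(X)\big[\tfrac1{|G|}\big]\cong\prod_{(C)}\Big(K_*\big(X^{hC}\otimes\mathbb Z[\zeta_C]\big)\big[\tfrac1{|G|}\big]\Big)^{N_G(C)},$$
*where $(C)$ runs over the conjugacy classes of cyclic subgroups. If $X$ and the action are defined over $\mathbb C$, then*
$$K_*^G(X)\otimes\mathbb C\cong\bigoplus_{(g)}\big(K_*(X^{h\langle g\rangle})\otimes\mathbb C\big)^{Z_G(g)}.$$

With ordinary fixed loci, both theorems fail already for $\mathbb Q[x]/(x^2)$; see Example 4.2.

### 1.2. Twisted THH

We adopt the hypotheses of [BGKPY]. Thus $p$ is an odd prime not dividing $n$, and $\nu$ is the order of $p$ modulo $n$. Let $\underline R$ be a $C_n$-Tambara functor whose values are $\mathbb Z_{(p)}$-algebras. For $\delta\mid n$ put
$$A_\delta=\underline R(C_n/C_\delta)/(\text{proper transfers}),\qquad \mathcal B_\delta=L_{C_n/C_\delta}A_\delta,\qquad B_\delta=\pi_0\mathcal B_\delta .$$
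Explicitly, $B_\delta=A_\delta/(ga-a: a\in A_\delta)$, where $g$ generates $C_n$. For $\delta\mid m\mid n$ and $x\in\underline R(C_n/C_m)$, let $x_\delta\in B_\delta$ be the class of the restriction of $x$.

Suppose that for each $\delta\mid n$ we have graded rings $U^\delta_1,U^\delta_2,\dots$ with operators $F,V,\mathrm R,d$ as in a classical Witt complex. Define $\langle U\rangle$ by giving it the value
$$\langle U\rangle(k,m)=\prod_{\delta\mid m}U^\delta_{k+1}\qquad(k\ge0,\ m\mid n)$$
at the subgroup $C_{p^km}$, with the following operators.

- Restriction and transfer of index $p$ are $F$ and $V$. The Weyl groups act trivially.
- For $m'\mid m$, restriction from $(k,m)$ to $(k,m')$ is the projection, and transfer is $m/m'$ times the inclusion.
- The map $r$ is $\mathrm R^\nu$, and the differential at $(k,m)$ is $(n/m)\,d$.

**Theorem C.** *There are natural equivalences*
$$\operatorname{THH}_{C_n}(\underline R)^{C_{p^km}}\simeq\prod_{\delta\mid m}\operatorname{TR}^{k+1}(\mathcal B_\delta;p).$$
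*They identify $\underline\pi_*\operatorname{THH}_{C_n}(\underline R)$ with $\langle\operatorname{TR}^\bullet_*(\mathcal B_\delta;p)\rangle$, including products and all operators. In degree zero they identify the equivariant Witt vectors $\underline{\mathbb W}(\underline R)$ with $\langle W_\bullet(B_\delta)\rangle$, and the multiplicative lift $[x]_k$ with $([x_\delta]_k)_{\delta\mid m}$.*

Let $W_\bullet\Omega^*_B$ be the de Rham–Witt complex of Hesselholt and Madsen [HM04].

**Theorem D.**

1. *The category of equivariant Witt complexes over $\underline R$ has an initial object, namely $\underline{\mathbb W\Omega}^*_{\underline R}=\langle W_\bullet\Omega^*_{B_\delta}\rangle$.*
2. *Suppose every $A_\delta$ is a regular noetherian $\mathbb F_p$-algebra, possibly zero. Then the canonical map extends to an isomorphism of graded Green functors*
$$\underline{\mathbb W\Omega}^*_{\underline R}[\sigma]\xrightarrow{\ \cong\ }\underline\pi_*\operatorname{THH}_{C_n}(\underline R),\qquad|\sigma|=2.$$
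*The canonical map itself is an isomorphism of pro-objects along $r$.*

Now let $A$ be a $\mathbb Z_{(p)}$-algebra with $C_n$-action, and let $\underline A$ be its fixed-point Tambara functor. Then $A_1=A$, and $A_\delta=0$ for $\delta>1$. So Theorem D(2) covers every action of $C_n$ on a regular $\mathbb F_p$-algebra.

Let $\operatorname{TC}_{C_n}(A)$ be the $p$-completed homotopy equalizer of $1$ and $F^\nu$ on $\operatorname{holim}_r\operatorname{THH}_{C_n}(\underline A)^{C_{p^{k\nu}}}$. This is the definition of [ABGHLM], adapted to the corrected cyclotomic structure of [BGKPY]. Let $\Phi K(A)$ be the $C_n$-geometric fixed points of Merling's K-theory of $A$, with $n$ inverted.

**Theorem E.** *There is a natural map*
$$\Phi K(A)\longrightarrow\operatorname{TC}_{C_n}(A)^{\times\varphi(n)/\nu}$$
*with the following property. If $I$ is a $C_n$-stable ideal and $(A,I)$ is henselian, for example if $I$ is nilpotent, then the induced map of relative theories for $A\to A/I$ is a $p$-adic equivalence.*

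Theorems C–E do not address the case $p\mid n$. The map in Theorem E is built from Theorems A and C, and we do not compare it with the Dennis trace of [AGHKK, CGK].

### 1.3. Earlier work

The topological localization theorem is due to Atiyah and Segal; see [Se]. Quart [Q] and Thomason [T] proved algebraic versions for coherent sheaves. These give the K-theory of perfect complexes when $X$ is regular. For regular $X$, Theorem B is a form of Vistoli's theorem [V]; see also [VV]. Tabuada and Van den Bergh [TV] extended Vistoli's theorem to all additive invariants of smooth orbifolds, including THH.

Two recent results treat singular $X$. Elmanto, Kubrak and Sosnilo [EKS] prove an Atiyah–Segal *completion* theorem for K-theory in characteristic zero. It describes the contribution of the identity element. Fu, Porta, Scherotzke and Sibilla [FPSS] describe the *Hochschild homology* of singular tame orbifolds by derived fixed loci. Our Lemma 2.1(b) is an affine, spectral version of their description of the loop stack. Derived fixed loci also occur in virtual localization [AKLPR].

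To my knowledge, Theorems A and B were not known for general singular schemes, even rationally for affine complex varieties. For $n=1$, Theorem D is due to Hesselholt–Madsen [HM04] and Hesselholt [H], and Theorem E to Dundas–Goodwillie–McCarthy [DGM] and Clausen–Mathew–Morrow [CMM]. For $n>1$, the previous general structure results for twisted THH were the description of $\underline\pi_0$ in [BGHL] and the Witt complex structure of [BGKPY].

The proof of Theorem A uses two known ideas. The first is the Euler class argument for a regular embedding. The second is that K-theory can be computed degreewise on a suitably localized simplicial resolution. This goes back to Waldhausen [Wa] and Goodwillie [G], and underlies the Bhatt–Lurie theorem in [EHKSY, Appendix A]. We apply the first idea in each degree of a free equivariant resolution, where the fixed locus is always cut out by coordinates.

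## 2. Derived fixed loci

Rings are commutative unless stated otherwise. A derived ring is a simplicial ring considered up to weak equivalence. Tensor products and colimits of derived rings and ring spectra are derived.

A *$G$-ring* is a ring with $G$-action in case (F), and a $\Lambda$-graded ring in case (D). It is *free* if it is a polynomial ring over $\mathbb Z$ on a free $G$-set, respectively on homogeneous variables. Let $P_C$ be the largest quotient of a $G$-ring $P$ on which $C$ acts trivially.

Simplicial $G$-rings carry Quillen's model structure. Every object $A$ has a cofibrant replacement $P_\bullet$ with all $P_s$ free, and we put
$$L_CA=(P_\bullet)_C .$$
This functor is left adjoint to inflation from derived $G/C$-rings to derived $G$-rings. Hence it preserves colimits, it satisfies $\pi_0L_CA=(\pi_0A)_C$, and $\operatorname{Spec}L_CA=(\operatorname{Spec}A)^{hC}$. In case (F) it is the colimit of $A$ over $BC$ in derived rings.

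For a stable open $X'\subset X$, the definition gives $X'^{hC}=X'\times_XX^{hC}$. So $X^{hC}$ is a derived scheme, affine over $X$.

For an automorphism $\gamma$ of $A$, write $\operatorname{THH}(A;\gamma)$ for THH with coefficients in the bimodule $A$ twisted on one side by $\gamma$.

**Lemma 2.1.** *Let $C$ be cyclic of order $n$, acting on a derived $\mathbb Z[1/n]$-algebra $A$.*

*(a) If the action is trivial, then $A\to L_CA$ is an equivalence.*

*(b) For each generator $\gamma$ of $C$, the map $\operatorname{THH}(A;\gamma)\to\operatorname{THH}(L_CA)$ is an equivalence.*

*(c) If $A$ is a regular noetherian ring, then $L_CA=A_C$, and this ring is regular.*

*Proof.* We first work in the category $\mathcal E$ of $E_\infty$-rings in which $n$ is invertible. Write $A_{hC}$ for the colimit over $BC$ in $\mathcal E$. We prove (a) and (b) with $A_{hC}$ in place of $L_CA$.

The ring $\operatorname{THH}(A;\gamma)$ is the coequalizer of $1$ and $\gamma$ in $\mathcal E$. So all functors in (a) and (b) preserve colimits in $A$. We may therefore assume $A=\operatorname{Sym}(Z)$ is free on a spectrum $Z$ with $C$-action on which $n$ is invertible. Then $A_{hC}=\operatorname{Sym}(Z_{hC})$, and $\pi_*Z_{hC}$ is the group of coinvariants of $\pi_*Z$. This gives (a).

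The map in (b) is $\operatorname{Sym}$ applied to
$$\operatorname{cofib}(1-\gamma\mid Z)\to\operatorname{cofib}(1-\gamma\mid Z_{hC}).$$
The homotopy groups of the fibre of $Z\to Z_{hC}$ are $\mathbb Z[1/n][C]$-modules with no invariants. So $1-\gamma$ is bijective on them, which gives (b).

The forgetful functor from derived $\mathbb Z[1/n]$-algebras to $E_\infty$-$\mathbb Z[1/n]$-algebras preserves colimits [L, §25.1.2]. Thus the underlying $E_\infty$-ring of $L_CA$ is $A_{hC}\otimes_{\mathbb Z[1/n]_{hC}}\mathbb Z[1/n]$. By the version of (a) just proved, this is $A_{hC}$. So (a) and (b) hold as stated.

For (c), let $O=\mathbb Z[1/n,\zeta_n]$ with trivial action. By (a), $L_C(A\otimes O)=L_CA\otimes O$. Since $O$ is finite étale and faithfully flat over $\mathbb Z[1/n]$, we may assume $A$ is an $O$-algebra. A prime of $A$ in the fixed locus is $C$-stable, and $L_C$ commutes with localization at it by the universal property. So we may assume $A$ is local and $C$ acts trivially on its residue field.

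Choose a regular system of parameters consisting of eigenvectors. Let $x_1,\dots,x_a$ be those with nontrivial eigenvalue, and let $M$ be the free $O$-module on them. The ring
$$A'=A/(x_1,\dots,x_a)=A\otimes_{O[x_1,\dots,x_a]}O$$
is regular. The group acts trivially on its associated graded ring, and hence on $A'$ by Krull's intersection theorem.

Since $M_{hC}=0$, we have $L_C(O[x_1,\dots,x_a])=O$. As $L_C$ preserves pushouts, $L_CA\simeq L_CA'$. By (a), this is $A'$. ∎

## 3. Proof of Theorem A

Call a lattice *free* if it is a free $\mathbb Z[G]$-module in case (F). In case (D) call every lattice free. For a derived $G$-ring $A$, let $\operatorname{Perf}^G(A)$ be the thick subcategory of equivariant $A$-modules generated by the $A\otimes U$ with $U$ free. Its K-theory is $K^G(A)=K^G(\operatorname{Spec}A)$.

Tensoring with any lattice preserves free lattices. By additivity, $K^G_*(A)$ is therefore a $\operatorname{Rep}(G)$-module, naturally in $A$.

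**Lemma 3.1.** *Let $P$ be a free $G$-ring and let $P\to P'$ be a flat map of $G$-rings. Then*
$$S^{-1}K_*^G(P')\to S^{-1}K^G_*(P'\otimes_PP_C)$$
*is an isomorphism.*

*Proof.* The kernel of $P\to P_C$ is generated by a direct sum of basic lattices. A $\mathbb Z$-basis of this sum is part of a system of polynomial variables for $P$. K-theory commutes with filtered colimits, so it suffices to treat $f\colon P'\to P''=P'/MP'$ for a finite subsum $M$.

By flatness, the Koszul complex $P'\otimes\wedge^\bullet M$ is an equivariant resolution of $P''$. Tensoring it with free lattices shows that restriction of scalars $f_*$ preserves $\operatorname{Perf}^G$. It also gives $f_*f^*$ a finite filtration with quotients $-\otimes\wedge^iM[i]$.

The functor $f^*f_*$ is given by the equivariant bimodule $P''\otimes^{\mathbb L}_{P'}P''$. Its $i$th homotopy group is $P''\otimes\wedge^iM$. The two $P''$-actions on this group agree because $f$ is surjective. So the Postnikov filtration gives $f^*f_*$ a finite filtration, again with quotients $-\otimes\wedge^iM[i]$.

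By additivity, both composites act on K-groups as $\lambda_{-1}(M)$. This element lies in $S$, because $\lambda_{-1}$ takes direct sums to products. ∎

Let $Q_\bullet$ be a simplicial $G$-ring. Let $\Sigma_s\subset Q_s$ be the set of elements that map to $1\in\pi_0Q$ and, in case (D), are homogeneous of degree zero. The rings $Q^\sharp_s=\Sigma_s^{-1}Q_s$ form a simplicial $G$-ring, functorially in $Q$.

**Lemma 3.2.** *The map $Q\to Q^\sharp$ is a weak equivalence, and so is the natural map*
$$\big|\,[s]\mapsto\tau_{\ge1}K^G(Q^\sharp_s)\,\big|\longrightarrow\tau_{\ge1}K^G(Q^\sharp).$$

*Proof.* Every map from $Q$ to a constant simplicial ring sends $\Sigma_s$ to $1$. Hence $\pi_0Q=\pi_0Q^\sharp$. Each $Q_s\to Q_s^\sharp$ is a localization, so $Q^\sharp\otimes_Q^{\mathbb L}Q^\sharp\simeq Q^\sharp$.

The cofibre $Z$ of $Q\to Q^\sharp$ is therefore a connective module with $Z\otimes^{\mathbb L}_QQ^\sharp=0$. This base change preserves the lowest homotopy group, because $\pi_0Q=\pi_0Q^\sharp$. So $Z=0$.

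For a free lattice $U$, consider the simplicial associative ring
$$E_s=\operatorname{End}^G_{Q_s^\sharp}(Q_s^\sharp\otimes U).$$
Additively, $E_s$ is a finite sum of copies of $Q^\sharp_s$ or of its homogeneous components. So $E_\bullet$ computes the derived endomorphisms, and $\pi_0E=\operatorname{End}^G(\pi_0Q\otimes U)$.

In case (F), Morita theory gives $K^G=K(E)$ for $U=\mathbb Z[G]$. In case (D), $K^G$ is the filtered colimit of the $K(E)$, as $U$ runs over finite sums of distinct characters. These statements hold for $Q^\sharp$ and for each $Q^\sharp_s$. It therefore suffices to prove
$$|\tau_{\ge1}K(E_\bullet)|\simeq\tau_{\ge1}K(E).$$

Suppose $u\in E_s$ maps to $1\in\pi_0E$. Its determinant as a $Q_s^\sharp$-linear map goes to $1\in\pi_0Q$, and has degree zero in case (D). The determinant is thus a quotient of two elements of $\Sigma_s$, so $u$ is invertible. Hence the kernel of the surjection $E_s\to\pi_0E$ lies in the Jacobson radical.

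It follows that $GL_a(E_s)$ is the preimage of $GL_a(\pi_0E)$ in the matrix ring. In other words, $GL(E_\bullet)$ is Waldhausen's monoid $\widehat{GL}(E)$ of homotopy invertible matrices. Recall that $\Omega^\infty\tau_{\ge1}K(E)\simeq B\widehat{GL}(E)^+$ [Wa, DGM]. Consider
$$B\widehat{GL}(E)=|BGL(E_\bullet)|\longrightarrow|BGL(E_\bullet)^+|\longrightarrow B\widehat{GL}(E)^+ .$$
The first map and the composite are homology isomorphisms, so the second map is one too. Since $\Omega^\infty$ commutes with realizations of connective spectra, the second map is $\Omega^\infty$ of the map in question. A homology isomorphism of connected infinite loop spaces is an equivalence. ∎

*Proof of Theorem A.* First let $X=\operatorname{Spec}A$. Choose a cofibrant replacement $P_\bullet$ of $A$ with all $P_s$ free. Fix $a\ge0$, and write $[t^{\pm}]$ for adjoining invariant Laurent variables $t_1,\dots,t_a$. Put
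$$Q=P_\bullet[t^\pm]\simeq A[t^\pm],\qquad\overline Q=(P_\bullet)_C[t^\pm]=(L_CA)[t^\pm].$$

The functor $(-)_C$ commutes with quotients. So the kernel of $Q_s\to\pi_0Q$ maps onto the kernel of $\overline Q_s\to\pi_0\overline Q$. The same is true of their degree zero parts in case (D). Hence the set $\Sigma_s$ for $Q$ maps onto the set $\Sigma_s$ for $\overline Q$, and
$$\overline Q^\sharp_s=Q_s^\sharp\otimes_{P_s}(P_s)_C .$$
The ring $Q_s^\sharp$ is flat over $P_s$. By Lemma 3.1, $K^G_*(Q^\sharp_s)\to K^G_*(\overline Q^\sharp_s)$ becomes an isomorphism after inverting $S$.

Lemma 3.2 gives a first quadrant spectral sequence
$$E^1_{s,j}=K^G_j(Q_s^\sharp)\ \ (j\ge1)\quad\Longrightarrow\quad\pi_{s+j}\,\tau_{\ge1}K^G(A[t^\pm]),$$
and a map to the corresponding spectral sequence for $\overline Q$. Tensoring with a lattice is natural in the ring, so these are spectral sequences of $\operatorname{Rep}(G)$-modules. Localization is exact. We conclude that
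$$S^{-1}K_j^G(A[t^\pm])\xrightarrow{\ \cong\ }S^{-1}K^G_j((L_CA)[t^\pm])\qquad(j\ge1,\ a\ge0).$$

By Bass's fundamental theorem for stable categories [Sa], $K_j^G(A)$ is a retract of $K^G_{j+a}(A[t^\pm])$. The retraction is natural in the category $\operatorname{Perf}^G(A)$, so it commutes with base change and with $\operatorname{Rep}(G)$. Taking $a\ge 1-j$ proves the affine case in every degree.

For general $X$, use induction on the number of stable affine opens in a cover. Their intersections are stable and affine because $X$ is separated. The cover pulls back to the cover of $X^{hC}$ by the corresponding derived fixed loci. All quotient stacks involved have affine diagonal and nice stabilizers, so their K-theory satisfies Mayer–Vietoris [BKRS]. The five lemma finishes the proof. ∎

## 4. Proof of Theorem B

We first check (1.1). Let $h\in G$ have order $a$, and let its image in $G/C$ have order $b$. On the basic lattice,
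$$\det(1-th)=(1-t^a)^{|G|/a}\big/(1-t^b)^{|G|/(nb)} .$$
Here $a/b=|\langle h\rangle\cap C|\le n$. At $t=1$ this expression vanishes unless $a=nb$, that is, unless $C\subset\langle h\rangle$. In that case its value is $n^{|G|/a}$.

We use Swan's theorem that the kernel of the character map on $\operatorname{Rep}(G)$ has square zero [Sw]. Indeed, this kernel is generated by classes of $\mathbb F_\ell[G]$-modules for primes $\ell$. By the Brauer–Nesbitt theorem, a virtual lattice with zero character annihilates such classes.

For a finite group $H$, let $e_H$ be the idempotent in its Burnside ring, with $|H|$ inverted, whose mark is $1$ at $H$ and $0$ at proper subgroups. If $\mathcal M$ is a Mackey functor for $H$ with $|H|$ inverted, then $e_H\mathcal M(H)$ is the quotient of $\mathcal M(H)$ by proper transfers. For a $G$-Mackey functor with $|G|$ inverted, restriction gives an isomorphism [Th]
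$$\mathcal M(G)\cong\prod_{(H)}\big(e_H\mathcal M(H)\big)^{N_G(H)}.\tag{4.1}$$

We apply this to $\mathcal M(H)=K^H_*(X)[1/|G|]$, on which the Burnside ring acts through permutation lattices. The character of $e_H$ at $h$ is its mark at $\langle h\rangle$. If $H$ is not cyclic, the image of $e_H$ in $\operatorname{Rep}(H)[1/|H|]$ is therefore a nilpotent idempotent, hence zero. So only cyclic subgroups contribute to (4.1).

Let $C$ be cyclic of order $n$, and consider the pair $C\subset C$. By (1.1), $\epsilon-ne_C$ has zero character, so it is nilpotent. Once $n$ is inverted, inverting $\epsilon$ is therefore the same as applying $e_C$. Theorem A gives
$$e_CK^C(X)[1/n]\simeq e_CK^C(X^{hC})[1/n]=e_CK(X^{hC}\otimes\mathbb Z[C])[1/n].\tag{4.2}$$
This is $N_G(C)$-equivariant, because $X^{hC}\to X$ is. For affine $X$, the argument so far does not need $|G|$ to be invertible on $X$.

**Lemma 4.1.** *For quasi-compact separated derived schemes $Y$ over $\mathbb Z[1/n]$, there is a natural $\operatorname{Aut}(C)$-equivariant equivalence*
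$$K(Y\otimes\mathbb Z[\zeta_C])[1/n]\simeq e_CK(Y\otimes\mathbb Z[C])[1/n].$$

*Proof.* The rings $\mathbb Z[C]$ and $\mathbb Z[\zeta_C]$ are tensor products over the Sylow subgroups of $C$, and $e_C$ is the product of the corresponding idempotents. So we can treat one Sylow subgroup at a time. Assume $n=\ell^a$ with $\ell$ prime and $a\ge1$.

Write $\mathbb Z[1/\ell][C]=\prod_{i=0}^aO_i$, where $O_i=\mathbb Z[1/\ell,\zeta_{\ell^i}]$. Embed $O_i$ in $O_{i+1}$ by $\zeta_{\ell^i}\mapsto\zeta_{\ell^{i+1}}^\ell$, and put $M_i=K_*(Y\otimes O_i)[1/\ell]$.

Transfer from the subgroup of index $\ell$ is extension of scalars, a map $\bigoplus_{i<a}M_i\to\bigoplus_{i\le a}M_i$. It sends $M_0$ into $M_0\oplus M_1$ by the identity and base change. For $i\ge1$ it sends $M_i$ to $M_{i+1}$ by base change. Its cokernel is therefore
$$M_1\oplus\bigoplus_{1\le i<a}M_{i+1}/M_i .$$

For $i\ge1$, the ring $O_{i+1}$ is free of rank $\ell$ over $O_i$. So restriction of scalars and projection give an isomorphism $M_{i+1}\cong M_i\oplus M_{i+1}/M_i$.

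Consider the exact functor $\operatorname{Perf}(Y\otimes O_a)\to\prod_i\operatorname{Perf}(Y\otimes O_i)$ that is zero for $i=0$ and restriction of scalars for $i\ge1$. By induction on $a$, it maps $M_a$ isomorphically onto the cokernel above. It is natural in $Y$ and commutes with $\operatorname{Aut}(C)$. ∎

Together, (4.1), (4.2) and Lemma 4.1 prove the first formula of Theorem B.

If $Y$ is defined over $\mathbb C$, then $K_*(Y\otimes\mathbb Z[C])\otimes\mathbb C$ is the tensor product of $K_*(Y)$ with the complex functions on $C$. The idempotent $e_C$ selects the functions on generators. Substituting this in (4.1) and (4.2) gives the second formula. ∎

**Example 4.2.** Let $\kappa$ be a field of characteristic not $2$. Let $C=C_2$ act on $A=\kappa[x]/(x^2)$ by $x\mapsto-x$. We have $A=\kappa[x]\otimes_{\kappa[t]}\kappa$ with $t\mapsto x^2$. Since $L_C$ preserves pushouts, Lemma 2.1(c) gives
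$$L_CA=\kappa\otimes^{\mathbb L}_{\kappa[t]}\kappa,\qquad\pi_0=\pi_1=\kappa .$$
Waldhausen's formula for the first relative K-group [Wa] gives $K_2(L_CA)=K_2(\kappa)\oplus\kappa$.

For $\kappa=\mathbb Q$ we obtain $e_CK_2^C(A)\otimes\mathbb Q=\mathbb Q$. The ordinary fixed locus would contribute $K_2(\mathbb Q)\otimes\mathbb Q=0$. So the derived structure cannot be omitted.

## 5. Proof of Theorem C

Write $T(E)=\operatorname{THH}_{C_n}(E)$. The construction of [ABGHLM, §8] applies to every associative $C_n$-ring spectrum $E$. We use its derived functor and consider only finite subgroups of the circle. For $n=1$ it agrees with classical cyclotomic THH [DMPSW].

The functor $T$ is symmetric monoidal. So it takes maps of $E_\infty$-algebras in $C_n$-spectra to multiplicative maps, even if these algebras have no norms. We use three further properties.

**(T1) Geometric fixed points.** Restricted to $C_n$, the spectrum $T(E)$ is the realization of $E^{\wedge(\bullet+1)}$ with the diagonal action. Hence $\Phi^{C_\delta}T(E)\simeq\operatorname{THH}(\Phi^{C_\delta}E;g)$. The twisted cyclotomic structure [BGKPY, §3.1] identifies $\Phi^{C_p}T(E)$ with $T$ of the pullback of $E$ along an automorphism of $C_n$. Together these give natural equivalences
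$$\Phi^{C_{p^j\delta}}T(E)\simeq\operatorname{THH}(\Phi^{C_\delta}E;\gamma_j),$$
where $\gamma_j$ is a generator of $C_n$.

**(T2) Trivial actions.** Let $\operatorname{inf}\mathcal B$ be the inflation to $C_n$ of a ring spectrum $\mathcal B$. Its twisted cyclic bar construction is the ordinary one, and its cyclotomic map is the ordinary diagonal. So $T(\operatorname{inf}\mathcal B)$ is the inflation of $\operatorname{THH}(\mathcal B)$ along $z\mapsto z^n$. Inflation gives ring maps
$$\iota\colon\operatorname{TR}^{k+1}(\mathcal B;p)\to T(\operatorname{inf}\mathcal B)^{C_{p^km}} .$$
They commute with $F$, with $V$ and with restriction in $m$, and they satisfy $r\iota=\iota\mathrm R^\nu$. The map $S^1/C_{p^km}\to S^1/C_{p^k}$ induced by $z\mapsto z^n$ has degree $n/m$. Hence $d\iota=(n/m)\,\iota d$.

**(T3) Multiplicative lifts.** For associative $E$ and $x\in\pi_0^{C_m}E$, define $[x]_k$ as the $C_{p^km}$-equivariant composite
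$$\mathbb S\xrightarrow{\ Nx\ }N_{C_m}^{C_{p^km}}E\cong N_{C_n}^{C_{p^kn}}E\longrightarrow T(E).$$
Restrictions to subgroups are omitted from the notation. The isomorphism is the double coset formula, which has one term here. The last map includes the vertices of the $p^k$-fold subdivision. This definition is natural in $E$.

For $E=H\underline R$ it is the lift described in [BGKPY, §6]. The composite of unit and counit used there equals the double coset isomorphism, since both are commutative ring maps adjoint to the unit. For $E=\operatorname{inf}\mathcal B$ and $b\in\pi_0\mathcal B$, it gives $[\operatorname{inf}b]_k=\iota[b]_k$, where $[b]_k=b^{\wedge p^k}$ is the classical lift.

*The comparison maps.* Geometric fixed points give a symmetric monoidal equivalence [Wi]
$$\operatorname{Sp}^{C_n}[1/n]\simeq\prod_{\delta\mid n}\operatorname{Fun}\big(B(C_n/C_\delta),\operatorname{Sp}[1/n]\big).$$
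Let $e_\delta$ be the Burnside idempotent of the factor $\delta$. We also regard $e_\delta$ as the idempotent for $C_{p^km}$ whose mark is $1$ exactly at the subgroups $C_{p^j\delta}$. It is zero unless $\delta\mid m$.

The spectrum $\Phi^{C_\delta}H\underline R$ is the $e_\delta$-summand of $(H\underline R)^{C_\delta}$. So it is the Eilenberg–Mac Lane spectrum of $A_\delta$. The equivariant map $A_\delta\to\mathcal B_\delta$ therefore defines maps of $E_\infty$-algebras in $C_n$-spectra
$$H\underline R\longrightarrow Y_\delta:=e_\delta\operatorname{inf}\mathcal B_\delta\longleftarrow\operatorname{inf}\mathcal B_\delta .\tag{5.1}$$

Apply $T$. By (T1), $n$ is invertible on the three resulting $C_{p^kn}$-spectra. On $\Phi^{C_{p^j\delta}}$, the right map is an equivalence by (T1). The left map is an equivalence by (T1) and Lemma 2.1(b). Hence
$$e_\delta T(H\underline R)\simeq e_\delta T(Y_\delta)\simeq e_\delta T(\operatorname{inf}\mathcal B_\delta)$$
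as $C_{p^kn}$-spectra.

Let $\delta\mid m$, and let $Z$ be a $C_{p^k}\times C_m$-spectrum with $n$ inverted. Then $(e_\delta Z)^{C_m}\simeq(\Phi^{C_\delta}Z)^{h(C_m/C_\delta)}$ as genuine $C_{p^k}$-spectra. Suppose $Z$ is inflated from a $C_{p^k}$-spectrum $Z_0$. Then $\Phi^{C_\delta}Z$ is $Z_0$ with trivial $C_m/C_\delta$-action. This group has invertible order, so the homotopy fixed points are $Z_0$.

By (T2), $e_\delta\iota$ is therefore an equivalence
$$\operatorname{TR}^{k+1}(\mathcal B_\delta;p)\simeq\big(e_\delta T(\operatorname{inf}\mathcal B_\delta)\big)^{C_{p^km}} .$$
Taking the product over $\delta\mid m$ gives the equivalence of Theorem C. It is multiplicative by construction.

*The operators.* The operators $F,V,r,d$ are natural for the maps (5.1). They also commute with multiplication by $e_\delta$. Indeed, $F$ and $r$ fix $e_\delta$, the map $V$ satisfies Frobenius reciprocity, and a derivation kills idempotents. So (T2) identifies these four operators.

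Restriction from $m$ to $m'$ commutes with $\iota$ and kills the $e_\delta$ with $\delta\nmid m'$. Hence it is the projection. Restriction followed by transfer is multiplication by the class of the orbit $C_m/C_{m'}$, which equals $(m/m')\sum_{\delta\mid m'}e_\delta$. This identifies the transfer. The Weyl actions are trivial because they extend to the circle.

*Degree zero.* By [BGHL] and [BGKPY, §6], $\underline{\mathbb W}(\underline R)\cong\underline\pi_0T(H\underline R)$, compatibly with $r$. By [HM97], $\operatorname{TR}_0^{k+1}(\mathcal B_\delta;p)=W_{k+1}(B_\delta)$, compatibly with the classical operators and lifts.

Finally, let $x\in\underline R(C_n/C_m)$. The classes $x$ and $\operatorname{inf}x_\delta$ have the same image in $\pi_0^{C_m}Y_\delta=B_\delta$. By (T3), the $\delta$-component of $[x]_k$ is $[x_\delta]_k$. ∎

## 6. Proof of Theorem D

We recall the definition from [BGKPY, §5]. An equivariant Witt complex $E$ over $\underline R$ consists of graded Green functors for the groups $C_{p^sn}$, compatible under restriction. Write $E(k,m)$ for the value at $C_{p^km}$. Each $E(k,m)$ is a differential graded ring. There are maps of Green functors $\lambda\colon\underline{\mathbb W}(\underline R)\to E^0$ and $r\colon E(k+\nu,m)\to E(k,m)$. The axioms are:

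1. $\lambda r=r\lambda$ and $dr=rd$.
2. $\operatorname{res}^L_H\operatorname{tr}^L_H=[L:H]$ and $\operatorname{res}^L_H\,d\,\operatorname{tr}^L_H=d$ for $H\subset L$.
3. $Fd\lambda[x]_k=\lambda[x]_{k-1}^{p-1}\,d\lambda[x]_{k-1}$ for $x\in\underline R(C_n/C_m)$.

As in the classical theory, graded rings are graded-commutative. We treat the compatibility isomorphisms as identifications respected by all the structure. Morphisms are maps of graded Green functors that commute with $d$, $r$ and $\lambda$.

These axioms provide only the iterate $\mathrm R^\nu$ of the classical restriction map. So we first show that $\mathrm R$ is not needed for the classical universal property.

An *$FV$-complex* over a $\mathbb Z_{(p)}$-algebra $B$ is a sequence of differential graded rings $U_j$, $j\ge1$, with ring maps $\lambda\colon W_j(B)\to U_j^0$, graded ring maps $F\colon U_{j+1}\to U_j$ and graded additive maps $V\colon U_j\to U_{j+1}$. We require that $\lambda$ commute with $F$ and $V$, and that
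$$V(F(x)y)=xV(y),\quad FV=p,\quad FdV=d,\quad Fd\lambda[b]=\lambda[b]^{p-1}d\lambda[b].$$
A Witt complex is an $FV$-complex with differential graded ring maps $\mathrm R\colon U_{j+1}\to U_j$ commuting with $\lambda$, $F$ and $V$. By [HM04, Theorem A], $W_\bullet\Omega_B^*$ is the initial Witt complex, and $W_j(B)$ generates $W_j\Omega^*_B$ as a differential graded ring.

**Lemma 6.1.** *$W_\bullet\Omega^*_B$ is also the initial $FV$-complex.*

*Proof.* $FV$-complexes are defined by operations and equations, so there is an initial one, $U$. Put $U'_1=0$ and $U'_{j+1}=U_j$, with $\lambda'=\lambda\mathrm R$. This is an $FV$-complex. The only point to check at the bottom is $\lambda'V=V\lambda'$ on $W_1(B)$, and it holds because $\mathrm RV=0$ there.

The unique map $U\to U'$ supplies maps $\mathrm R$ that make $U$ a Witt complex. So $W_\bullet\Omega^*_B$ maps to $U$, and hence to every $FV$-complex. Such a map is unique because $W_j(B)$ generates $W_j\Omega^*_B$. ∎

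*Proof of Theorem D(1).* We first check that $\langle W_\bullet\Omega^*_{B_\delta}\rangle$ is an equivariant Witt complex, with $\lambda$ given by Theorem C.

Operators of $p$-power index commute with those of index prime to $p$. The double coset formula for the former follows from $FV=p$. For the latter, let $m_1,m_2\mid m$. Both sides of the formula vanish on a factor $\delta$ unless $\delta$ divides both $m_1$ and $m_2$. On the remaining factors the formula is the identity
$$\frac m{m_1}=\frac m{\operatorname{lcm}(m_1,m_2)}\cdot\frac{m_2}{\gcd(m_1,m_2)} .$$

Frobenius reciprocity, axiom 1 and the first part of axiom 2 hold factor by factor. So does axiom 3, by the formula for $[x]_k$ in Theorem C. For the second part of axiom 2, take the inclusion of $(k,m')$ in $(k+a,m)$. On each factor,
$$\operatorname{res}\,d\,\operatorname{tr}=\frac nm\cdot\frac m{m'}\,F^adV^a=\frac n{m'}\,d,$$
as required.

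Now let $E$ be any equivariant Witt complex. The idempotents $\lambda(e_\delta)$ give decompositions $E(k,m)=\prod_{\delta\mid m}E_\delta(k,m)$. As in §5, all operators respect them. For $\delta\mid m$, the map
$$\operatorname{res}\colon E_\delta(k,n)\to E_\delta(k,m)$$
is bijective with inverse $(m/n)\operatorname{tr}$. One composite is computed by axiom 2. The other is computed by Frobenius reciprocity and the relation $\operatorname{tr}(1)e_\delta=(n/m)e_\delta$ in $\underline{\mathbb W}(\underline R)$.

Use these bijections as identifications. They commute with $F$, $r$ and $\lambda$. They commute with $V$ by the double coset formula, which has one term here. Transfers of index prime to $p$ become multiplication by the index. By axiom 2, the differential at $(k,m)$ becomes $n/m$ times the differential at $(k,n)$.

The rings $U^\delta_{k+1}=E_\delta(k,n)$ form an $FV$-complex over $B_\delta$. The relation for $Fd\lambda[b]$ follows from axiom 3 with $m=\delta$. Here we use that $\underline R(C_n/C_\delta)\to B_\delta$ is surjective and that $n/\delta$ is a unit.

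Lemma 6.1 gives maps $W_\bullet\Omega^*_{B_\delta}\to U^\delta$. By the identifications above, they assemble into a map
$$f\colon\langle W_\bullet\Omega^*_{B_\delta}\rangle\to E$$
that commutes with products, restrictions, transfers, $d$ and $\lambda$.

The source is generated in degree zero as a differential graded ring. So $f$ is unique, and axiom 1 gives $fr=rf$.

It remains to see that the Weyl groups fix the image of $f$. They act by ring maps and fix the image of $\lambda$. They also fix the image of $d$, because $d=\operatorname{res}^L_H\,d\,\operatorname{tr}^L_H$ and $L/H$ fixes the image of $\operatorname{res}^L_H$. Hence $f$ is a morphism. ∎

*Proof of Theorem D(2).* By Lemma 2.1(c), $\mathcal B_\delta=B_\delta$ is a regular noetherian $\mathbb F_p$-algebra. By Theorem C and the uniqueness just proved, the canonical map is the product of the classical maps
$$W_{k+1}\Omega^*_{B_\delta}\to\operatorname{TR}^{k+1}_*(B_\delta;p).$$

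By [HM97], $\operatorname{TR}^{k+1}_*(\mathbb F_p;p)=\mathbb Z/p^{k+1}[\sigma]$ with $|\sigma|=2$. The generators can be chosen so that $F\sigma=\sigma$ and $\mathrm R\sigma$ is divisible by $p$. For a smooth $\mathbb F_p$-algebra $B$, Hesselholt's theorem [H, Theorem B] states that
$$W_{k+1}\Omega^*_B[\sigma]\cong\operatorname{TR}^{k+1}_*(B;p).$$
Both sides commute with filtered colimits. By Popescu's theorem, the isomorphism therefore holds for all regular noetherian $\mathbb F_p$-algebras.

Take $\sigma$ diagonally in the product over $\delta$. It is compatible with all restrictions, so we obtain the stated isomorphism of Green functors. Level $k$ is killed by $p^{k+1}$, and $r\sigma$ is divisible by $p$. So the cokernel of the canonical map, which is injective, is pro-zero. ∎

Regularity cannot be dropped, even in degree one. In Example 4.2 with $\kappa=\mathbb F_p$ we have $B_1=\mathbb F_p$, so $\underline{\mathbb W\Omega}^1_{\underline A}=0$. But $\pi_1\operatorname{THH}_{C_2}(\underline A)$ contains $\pi_1\mathcal B_1=\mathbb F_p$ as a summand.

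## 7. Proof of Theorem E

Put $C=C_n$, $\mathcal B=L_CA$ and $\mathcal B'=\mathcal B\otimes\mathbb Z[\zeta_n]$. With $n$ inverted, geometric fixed points are the $e_C$-summand of fixed points. So (4.2) and Lemma 4.1 give
$$\Phi K(A)=\tau_{\ge0}\,e_CK^C(A)[1/n]\simeq\tau_{\ge0}K(\mathcal B')[1/n].$$
Compose this with the cyclotomic trace to $\operatorname{TC}(\mathcal B';p)^\wedge_p$.

Modulo $p$, the fibre of the trace on connective K-theory depends only on $\pi_0$ of the ring [DGM]. It is unchanged by passing to the quotient by a henselian ideal [CMM, Theorem A]. The ring $\pi_0\mathcal B'=A_C\otimes\mathbb Z[\zeta_n]$ is finite over $A$, so it is henselian along $I$. Its quotient by $I$ is the corresponding ring for $A/I$. Hence our map is a $p$-adic equivalence on relative theories.

It remains to construct a natural equivalence
$$\operatorname{TC}(\mathcal B';p)^\wedge_p\simeq\operatorname{TC}_{C_n}(A)^{\times\varphi(n)/\nu}.$$
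From now on all spectra are $p$-completed, and $\operatorname{TR}=\operatorname{holim}_{\mathrm R}\operatorname{TR}^k$.

For $\delta=1$, the maps (5.1) induce equivalences on $T(-)^{C_{p^k}}$ that are compatible with $F$ and $r$. So $\operatorname{TC}_{C_n}(A)$ is the equalizer of $1$ and $F^\nu$ on $\operatorname{TR}(\mathcal B)$.

Let $O=W(\mathbb F_{p^\nu})$. The ring $\mathbb Z_p\otimes\mathbb Z[\zeta_n]$ is a product of $\varphi(n)/\nu$ copies of $O$. It therefore suffices to identify this equalizer with $\operatorname{TC}(\mathcal B\otimes O;p)$.

Let $\omega\in O$ be the Teichmüller lift of a normal basis generator of $\mathbb F_{p^\nu}$. The elements $\omega_i=\omega^{p^i}$, for $i\in\mathbb Z/\nu$, form a $\mathbb Z_p$-basis of $O$. By étale base change, they form a basis of $\operatorname{THH}(\mathcal B\otimes O)$ over $\operatorname{THH}(\mathcal B)$.

Multiplication by the classes $[\omega_i]_k$ defines a map of $C_{p^k}$-spectra
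$$\operatorname{THH}(\mathcal B)^{\oplus\nu}\to\operatorname{THH}(\mathcal B\otimes O).$$
On $\Phi^{C_{p^j}}$ it is multiplication by the basis $(\omega_{i+k-j})_i$. So it is an equivalence. Passing to the limit, the classes $[\omega_i]\in\pi_0\operatorname{TR}(O)$ give a natural equivalence
$$\operatorname{TR}(\mathcal B)^{\oplus\nu}\simeq\operatorname{TR}(\mathcal B\otimes O).$$

Fix homotopies $F[\omega_i]\simeq[\omega_{i+1}]$ in $\operatorname{TR}(O)$, independently of $A$. Since $F$ is multiplicative, they identify $F$ on the right with the map that applies $F$ to each summand and permutes the summands cyclically. The equalizer of this map and the identity is the equalizer of $F^\nu$ and the identity on one summand. This is the required equivalence. ∎
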